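\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\sm}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{A sharp small-gain theorem for learning in large games\\ with random payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies experience-weighted attraction learning, and its continuous-time version known as the Q-learning dynamics, in a game of $p$ players with $N$ actions each and independent Gaussian payoffs. Non-rigorous calculations of Galla and Farmer and of Sanders, Farmer and Galla predict that learning settles on a fixed point when $\alpha/\beta>\sqrt{e(p-1)}$, where $\alpha$ is the memory loss and $\beta$ is the intensity of choice. We prove that this is the exact threshold for convergence through diffuse strategies, for every $p\ge2$ and in both discrete and continuous time. If the inequality holds, then with overwhelming probability the orbit of the uniform profile converges, as $t\to\infty$ at fixed large $N$, to a linearly stable logit equilibrium with asymptotically lognormal weights, at an exponential rate independent of $N$. If the reverse strict inequality holds, then within a time independent of $N$ all players concentrate on an arbitrarily small fraction of their actions. The proof opens the feedback loop and restricts the gain operator to inputs that are measurable with respect to the payoffs already revealed. On such inputs its worst-case gain, which diverges with $N$, is replaced by the mean gain $e(p-1)\beta^2/\alpha^2$. We also show that the equilibrium need not be unique, and that for two players in discrete time any positive correlation between the payoffs destroys the diffuse phase in three rounds.
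\end{abstract}

\section{Introduction}
Our aim is to decide when reinforcement learning converges in a game with many actions and no special structure. In experience-weighted attraction learning \cite{CH}, each player keeps a discounted sum of the payoffs that her actions would have earned, and chooses among them by a logit rule. The continuous-time limit is the Q-learning dynamics of Sato and Crutchfield \cite{SC}, and the rest points are the logit equilibria of McKelvey and Palfrey \cite{MP}. Convergence of logit learning is known for zero-sum and potential games, see \cite{HS,LPS}, and for arbitrary games when the players explore so much that the equilibrium is unique, see \cite{HBP}.

To understand what happens in a typical game, Galla and Farmer \cite{GF} drew the payoffs of two players from a Gaussian law with correlation $\Gamma$ and let the number $N$ of actions tend to infinity. Using the generating functional method of Opper and Diederich \cite{OD}, they obtained a phase diagram with a region in which learning reaches a unique stable fixed point. Sanders, Farmer and Galla \cite{SFG} extended the calculation to $p$ players. For independent payoffs, which is the classical model of a random game \cite{D}, their stability condition reads
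\begin{equation}\label{pred}
\alpha/\beta>\sqrt{e(p-1)} .
\end{equation}
The derivation takes $N\to\infty$ first, assumes that a fixed point is reached, and linearizes around it. As far as we know, convergence has not been proved for any fixed positive value of $\beta/\alpha$. Conditions such as that of \cite{HBP} compare the exploration rate with the largest variation of the payoffs, and in this model they force $\beta/\alpha$ to vanish like a power of $N$. Rigorous mean-field limits for disordered dynamics, such as \cite{BG,CCM}, concern bounded time intervals and do not allow an exponential nonlinearity. For the related random Lotka--Volterra equations, the equilibrium is described in \cite{GHN} in a range where global stability follows from a deterministic criterion. No such criterion can work here, since there may be other attractors however small $\beta/\alpha$ is (Example~\ref{ex1}).

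Our formulation comes from the small-gain theory of monotone systems \cite{AS,FS}, in the form given to it by Jiang and Lv \cite{JL} for equations with multiplicative white noise. They cut the feedback loop and compose the output function with the input-to-state characteristic to obtain a gain operator. The random linear part of their system has no uniform bound. They therefore restrict the gain operator to inputs measurable with respect to the past of the noise, and use the independence of past and future to obtain a contraction whose constant is a mean value. Order preservation then confines the orbits to the fixed point. Our argument has a similar structure, for a system whose randomness is frozen in time. The role of the past is played by the payoffs that have been evaluated so far, and that of the future by the part of the payoff arrays that has not yet been seen. On past-measurable inputs, the gain operator acts on inner products through an increasing exponential map, and the small-gain condition for this map is exactly \eqref{pred}.

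We prove in Theorem~\ref{thm1} that \eqref{pred} implies exponential convergence for all times, and in Theorem~\ref{thm2} that the constant cannot be improved. Three further tools are borrowed. The conditioning in Proposition~\ref{indep} is Bolthausen's \cite{B}, see also \cite{BM}. Estimates that are uniform over a growing number of iterates were used for message passing algorithms by Li and Wei \cite{LW}. Individual scores are controlled by a leave-one-out argument, as in \cite{MWCC}. To pass from long times to all times, we apply the contraction estimate separately to every column of the powers of the Jacobian.

The rest of the paper is arranged as follows. Section 2 formulates the problem and defines the gain operator. Section 3 describes this operator on past-measurable inputs. Section 4 contains the two main theorems and two examples concerning their hypotheses. Section 5 discusses what remains open.

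\section{Problem and preliminaries}
Fix $p\ge2$ and put $q=p-1$. Each player $\mu\in\{1,\dots,p\}$ has the actions $1,\dots,N$. If she plays $i$ and her opponents play $J\in\{1,\dots,N\}^q$, she receives $N^{q/2}G^\mu_{iJ}$. This is the scaling of \cite{GF,SFG}: expected payoffs against uniform play are of order one. Except in Example~\ref{ex2}, we assume
\begin{enumerate}[(G)]
\item The numbers $G^\mu_{iJ}$ are independent standard Gaussian variables.
\end{enumerate}

For $u,v\in\R^N$ let $\ip{u,v}=N^{-1}\sum_iu_iv_i$, $\|u\|^2=\ip{u,u}$ and $\ip u=\ip{u,\one}$. The space $\T=(\R^N)^{\otimes q}$ carries the product inner product $\ip{U,V}=N^{-q}\sum_JU_JV_J$. For a $p$-tuple $Z=(Z^\mu)$ of vectors or tensors we write $|Z|=\max_\mu\|Z^\mu\|$, and $\|Z\|_\infty$ is its largest entry in absolute value. Define
\[
W^\mu:\T\to\R^N,\qquad (W^\mu U)_i=N^{-q/2}\sum_JG^\mu_{iJ}U_J,\qquad WZ=(W^\mu Z^\mu)_\mu .
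\]
For deterministic $U$, the entries of $W^\mu U$ are independent with law $\mathcal N(0,\|U\|^2)$.

A mixed strategy $\pi^\mu$ is recorded as $x^\mu=N\pi^\mu$, so that $\ip{x^\mu}=1$. The expected payoffs of the actions of player $\mu$ then form the vector $W^\mu\bigotimes_{\nu\ne\mu}x^\nu$. In each round, she multiplies her attractions $Q^\mu$ by $1-\alpha$ and adds this vector, where $0<\alpha\le1$. She plays $i$ with probability proportional to $e^{\beta Q_i^\mu}$. Put $r=\beta/\alpha>0$, call $h^\mu=\beta Q^\mu$ her \emph{scores}, and let
\[
x^\mu=\sm(h^\mu):=\frac{e^{h^\mu}}{\ip{e^{h^\mu}}},\qquad
\Phi^\mu(h)=r\bigotimes_{\nu\ne\mu}\sm(h^\nu).
\]
The learning rule and its continuous-time version are
\begin{align}
h(t+1)&=(1-\alpha)h(t)+\alpha W\Phi(h(t)),\label{disc}\\
\dot h&=-h+W\Phi(h).\label{cont}
\end{align}
A \emph{logit equilibrium} is a profile $x=\sm(h)$ with $h=W\Phi(h)$. We start from $h(0)=WZ_0$, and assume
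\begin{enumerate}[(I)]
\item $Z_0\in\T^p$ is deterministic and $|Z_0|^2\le er^2$.
\end{enumerate}
The choice $Z_0=0$ is the uniform profile. Other choices represent prior beliefs about the opponents.

Equations \eqref{disc} and \eqref{cont} are stable linear systems with input $U$, closed by the output $U=\Phi(h)$. A constant input $U$ drives the scores to $WU$. Thus the \emph{input-to-state characteristic} is the random linear map $W$, and the \emph{gain operator} is
\[
F=\Phi\circ W:\T^p\to\T^p .
\]
Let $\kappa(\{j\})=\alpha(1-\alpha)^{j-1}$, $j\ge1$, in discrete time, and $\kappa(du)=e^{-u}du$ in continuous time. Put $\bar\kappa(t)=\kappa((t,\infty))$. In both cases $h(t)=WZ(t)$, where
\begin{equation}\label{orbit}
Z(t)=\bar\kappa(t)Z_0+\int_{(0,t]}F(Z(t-u))\,\kappa(du).
\end{equation}
In discrete time, all times are understood to be integers. The \emph{small-gain condition} is
\begin{enumerate}[(H)]
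\item $\theta:=eqr^2<1$.
\end{enumerate}
It is the same as \eqref{pred}. Under (H), the function $v\mapsto r^2e^{qv}$ maps $[0,1/q]$ into $(0,1/q)$ with slope at most $\theta$. We denote its fixed point in this interval by $s$, and note that $s<er^2<1/q$.

Throughout, $p,r,\alpha$ are fixed and $N$ is large. The positive constants $C,c$ may change from line to line and do not depend on $N$ or $Z_0$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. Our bounds are uniform, so polynomially many such events may be intersected. We set
\[
\Lambda=(\log N)^{4/5},\qquad T_N=\lfloor(\log N)^{3/2}\rfloor,\qquad \eps=N^{-1/10}.
\]

\begin{remark}\label{crude}
W.o.p., $\|W^\mu(u_1\otimes\dots\otimes u_q)\|\le C\prod_j\|u_j\|$ for all $\mu$ and all vectors $u_j$. Indeed, for unit vectors, $\ip{u_0,W^\mu(u_1\otimes\dots\otimes u_q)}$ has law $\mathcal N(0,1/N)$, and its supremum is at most twice its maximum over $1/(2p)$-nets of the unit spheres, which have at most $C^N$ points. We always work on this event. Since $D\sm(h)\xi=x\,(\xi-\ip{x,\xi})$ and $e^{\Lambda}=N^{o(1)}$, we have the following bounds.
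\begin{enumerate}[(i)]
\item The norm of $W$, and $F$, $DF$, $D^2F$ on all of $\T^p$, are bounded by $N^C$.
\item On the cube $\|h\|_\infty\le\Lambda+2$, the maps $\Phi$ and $W\Phi$ are $N^{o(1)}$-Lipschitz for $|\cdot|$.
\item If $h$ is in this cube and $\xi$ is complex with $\|\xi\|_\infty\le\frac12$, then $\operatorname{Re}\ip{e^{h^\mu+\xi^\mu}}\ge c\ip{e^{h^\mu}}$. Hence $\Phi$ is holomorphic near $h+\xi$, and $|\Phi|,|W\Phi|\le N^{o(1)}$ there.
\end{enumerate}
These bounds remain true if one row of one $W^\mu$ is replaced by zero.
\end{remark}

\section{Past-measurable inputs and behaviour of the gain operator}
This section collects the probabilistic estimates. We first define the class of inputs, then compute the gain operator on it, and finally show that the orbits of the learning dynamics essentially belong to it.

\begin{definition}
An \emph{exploration} of length $n\le N^{2/3}$ is a sequence $V_1,\dots,V_n\in\T^p$ such that each $V_j$ is measurable with respect to the \emph{past} $\mathcal F_{j-1}=\sigma(WV_1,\dots,WV_{j-1})$. Its \emph{input space} is $L=\prod_\mu L^\mu$, where $L^\mu=\operatorname{span}(V_1^\mu,\dots,V_n^\mu)$.
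\end{definition}

Explorations can be concatenated, as long as the total length is at most $N^{2/3}$.

\begin{proposition}\label{indep}
For every exploration there are orthonormal tensors $e_1^\mu,\dots,e_n^\mu$ whose span contains $L^\mu$, such that the vectors $W^\mu e^\mu_j$, $j\le n$, $\mu\le p$, are independent standard Gaussian vectors in $\R^N$.
\end{proposition}
\begin{proof}
Apply the Gram--Schmidt procedure in each component. If $V_j^\mu$ is in the span of $e^\mu_1,\dots,e^\mu_{j-1}$, let $e_j^\mu$ be a unit tensor orthogonal to them, chosen by a fixed measurable rule. Let $\mathcal G_j$ be generated by the $W^\mu e_l^\mu$ with $l\le j$. By induction, $\mathcal F_{j}\subset\mathcal G_{j}$, the tensors $e_{j+1}^\mu$ are $\mathcal G_j$-measurable, and, given $\mathcal G_j$, the restrictions of the $W^\mu$ to $\{e^\mu_1,\dots,e^\mu_j\}^\perp$ are independent and have their unconditioned Gaussian laws. The induction step is the independence of the restrictions of a standard Gaussian map to two orthogonal subspaces.
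\end{proof}

Let $m^\mu(U)=\ip{e^{W^\mu U}}$ and $m(U)=e^{\|U\|^2/2}$.

\begin{proposition}\label{lln}
Fix $R\ge1$. For every exploration, the following statements hold w.o.p.
\begin{enumerate}[\rm(i)]
\item $\|WV\|_\infty\le\big(\sqrt n+(\log N)^{3/4}\big)|V|$ for all $V\in L$.
\item For all $\mu$ and all $U\in L^\mu$ with $\|U\|\le2R$ and $\|W^\mu U\|_\infty\le2\Lambda$, the function $m^\mu-m$ and its first and second derivatives in unit directions of $L^\mu$ are bounded by $\eps$ at $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\mu$ and let $\gamma_i=((W^\mu e_j^\mu)_i)_{j\le n}$. These are independent standard Gaussian vectors in $\R^n$. If $U$ has coordinates $a\in\R^n$, then $(W^\mu U)_i=a\cdot\gamma_i$. By Gaussian concentration, the Euclidean norm of $\gamma_i$ exceeds $\sqrt n+(\log N)^{3/4}$ with probability at most $\exp(-\frac12(\log N)^{3/2})$. This proves (i).

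For (ii) we treat the second derivative; the other two cases are obtained by omitting factors. Let $\varphi(z)=e^{\min(z,2\Lambda)}$. At the points $U$ under consideration, the second derivative of $m^\mu$ in the directions $b,b'$ equals
\[
S(a,b,b')=\frac1N\sum_i\varphi(a\cdot\gamma_i)\,(b\cdot\gamma_i)(b'\cdot\gamma_i).
\]
For fixed $a,b,b'$ the summands are independent, with subexponential norm at most $Ce^{2\Lambda}$. By Bernstein's inequality \cite[Theorem 2.8.1]{V}, $|S-\mathbb ES|>N^{-1/8}$ has probability at most $2\exp(-cN^{3/4}e^{-4\Lambda})$. An $N^{-3}$-net of the admissible triples has at most $\exp(CN^{2/3}\log N)$ points, so w.o.p.\ the bound holds on the whole net. On the event where all $\gamma_i$ have norm at most $\sqrt N$, both $S$ and $\mathbb ES$ are $N^2$-Lipschitz. Hence $|S-\mathbb ES|\le2N^{-1/8}$ for all triples. Finally, replacing $\varphi$ by the exponential changes $\mathbb ES$ by at most $Ce^{-c\Lambda^2}$, and turns it into the second derivative of $m$.
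\end{proof}

We call an exploration \emph{good} when (i) and (ii) hold. The radius $R$ will always be a fixed constant, taken as large as needed. Define the convex set
\[
\D_R=\{Z\in L:\ |Z|\le R,\ \|WZ\|_\infty\le\Lambda\}
\]
and the kernels $k^\mu(Z,Z')=r^2\exp\sum_{\nu\ne\mu}\ip{Z^\nu,Z'^\nu}$.

\begin{lemma}\label{kernel}
For a good exploration, all $Z,Z'\in\D_R$ and all $V\in L$,
\begin{align}
\ip{F^\mu(Z),F^\mu(Z')}&=k^\mu(Z,Z')+O(\eps),\label{K0}\\
\ip{DF^\mu(Z)V,F^\mu(Z')}&=k^\mu(Z,Z')\sum_{\nu\ne\mu}\ip{V^\nu,Z'^\nu}+O(\eps|V|),\label{K1}\\
\|DF^\mu(Z)V\|^2&=k^\mu(Z,Z)\Big[\sum_{\nu\ne\mu}\|V^\nu\|^2+\Big(\sum_{\nu\ne\mu}\ip{Z^\nu,V^\nu}\Big)^2\Big]+O(\eps|V|^2).\label{K2}
\end{align}
In particular, $F$ is Lipschitz on $\D_R$ with a constant independent of $N$.
\end{lemma}
\begin{proof}
By the definition of $F$,
\[
\ip{F^\mu(Z),F^\mu(Z')}=r^2\prod_{\nu\ne\mu}\frac{m^\nu(Z^\nu+Z'^\nu)}{m^\nu(Z^\nu)\,m^\nu(Z'^\nu)} .
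\]
With $m$ in place of each $m^\nu$, the right side is $k^\mu(Z,Z')$. As $m\ge1$, Proposition~\ref{lln}(ii) shows that this replacement changes the value, and the derivatives of order at most two along $L$, by $O(\eps)$. Differentiating in $Z$ gives \eqref{K1}. Differentiating also in $Z'$ and setting $Z'=Z$ gives \eqref{K2}.
\end{proof}

\begin{definition}
An \emph{$\eta$-orbit} is a path $Z$ in $L$, defined on a time interval $[0,t_0]$ and continuous if time is continuous, such that for all $t\le t_0$
\[
\|WZ(t)\|_\infty\le\Lambda,\qquad
\Big|Z(t)-\bar\kappa(t)Z(0)-\int_{(0,t]}F(Z(t-u))\,\kappa(du)\Big|\le\eta .
\]
\end{definition}

\begin{lemma}\label{gronwall}
Fix $R$ and $T$. For a good exploration, any two $\eta$-orbits in $\D_R$ satisfy $|Z(t)-Z'(t)|\le C_{R,T}\,(|Z(0)-Z'(0)|+\eta)$ for $t\le T$.
\end{lemma}
\begin{proof}
The distance $d(t)$ satisfies $d(t)\le d(0)+2\eta+C\int_{(0,t]}d(t-u)\kappa(du)$. Choose $\lambda$ with $C\int e^{-\lambda u}\kappa(du)\le\frac12$. Then $\sup_te^{-\lambda t}d(t)\le2d(0)+4\eta$.
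\end{proof}

In discrete time, the solution $Z(0),\dots,Z(T_N)$ of \eqref{orbit} is itself an exploration. The next lemma provides a substitute in continuous time.

\begin{lemma}\label{cover}
Let time be continuous and $|Z_0|\le1$. Let $Z$ solve \eqref{orbit}, or the same equation with one row of one $W^\mu$ replaced by zero. There is an exploration of length at most $N^{0.61}$, beginning with $Z_0$, such that
\[
\operatorname{dist}(Z(t),L)\le\exp(-N^{0.04})
\]
for every $t\le T_N$ with $\sup_{u\le t}\|WZ(u)\|_\infty\le\Lambda$.
\end{lemma}
\begin{proof}
We treat the first case. In the second, the modified map is used throughout; its values can be read off from those of $W$.

Let $\delta=N^{-0.55}$ and $l=\lceil N^{0.05}\rceil$. We define a continuous piecewise polynomial $P$ with $P(0)=Z_0$. Given $P(j\delta)$, let $Z_j$ be the solution of $\dot Z=F(Z)-Z$ with this value at time $j\delta$. On $[j\delta,(j+1)\delta]$, let $P$ be the Taylor polynomial of $Z_j$ of degree $l$ at $j\delta$. If $V_0,V_1,\dots$ are the Taylor coefficients, then $(k+1)V_{k+1}+V_k$ is the $k$-th coefficient of $\Phi(\sum_iz^iWV_i)$, which is a function of $WV_0,\dots,WV_k$. So the coefficients of all the pieces, listed in order, form an exploration. Its length is at most $N^{0.61}$, and $P$ takes values in $L$.

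Suppose that
\begin{equation}\label{proviso}
\|WP(j\delta)\|_\infty\le\Lambda+1,\qquad |P(j\delta)-Z(j\delta)|\le1 .
\end{equation}
By Remark~\ref{crude}(iii), the vector field of \eqref{cont} is bounded by $N^{1/2+o(1)}$ in the sup norm on the complex polydisc of radius $\frac12$ around $WP(j\delta)$. Hence $WZ_j$ extends holomorphically to the disc of radius $2\delta$ around $j\delta$, and stays in this polydisc. Since $\dot Z_j=-Z_j+\Phi(WZ_j)$, the function $Z_j$ also extends, and is bounded by $N^C$. Cauchy's estimate gives $|P-Z_j|\le N^C2^{-l}$ on $[j\delta,(j+1)\delta]$.

Up to time $t$, both $WZ_j$ and $WZ$ solve \eqref{cont} in the cube of Remark~\ref{crude}(ii). On each step, the error $|W(P-Z)|$ is therefore multiplied by at most $\exp(\delta N^{o(1)})$ and increased by at most $N^C2^{-l}$. So it stays below $N^C2^{-l}\exp(T_NN^{o(1)})\le2^{-l/2}$. Inserting this in
\[
\frac{d}{dt}(Z_j-Z)=-(Z_j-Z)+\Phi(WZ_j)-\Phi(WZ)
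\]
and summing over the steps, we get $|P-Z|\le2^{-l/3}$. These bounds imply \eqref{proviso} at the next step, so the lemma follows by induction on $j$.
\end{proof}

\section{Stability and small-gain theorems}
We consider separately the cases $\theta<1$ and $\theta>1$. Both rest on \eqref{K0}, according to which the gain operator acts on inner products through the order-preserving map
\[
f_\mu(K)=r^2\exp\sum_{\nu\ne\mu}K^\nu,\qquad K\in\R^p .
\]

\subsection{Type one: the gain is less than one}
By \eqref{K2}, the gain operator need not be a contraction for $|\cdot|$ when $\theta$ is close to one, because of the component of $V$ along $Z$. By \eqref{K1}, however, this component is contracted on its own. We therefore give it a large weight. For $Y\in\T^p$ put
\[
a_Y(V)=\max_\mu|\ip{Y^\mu,V^\mu}|,\qquad |V|_Y=|V|+M\,a_Y(V),\qquad M=\frac{2\sqrt q}{1-\theta}.
\]
If $|Y|\le1$, then $|V|\le|V|_Y\le(1+M)|V|$.

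\begin{lemma}\label{contract}
Assume {\rm(H)} and put $\vartheta=(3+\theta)/4$. There is $\varrho>0$ such that the following holds for every good exploration. If $Y,Z\in\D_{1/\sqrt q}$, $|F(Y)-Y|\le\varrho$ and $|Z-Y|\le\varrho$, then
\[
|DF(Z)V|_Y\le\vartheta\,|V|_Y\qquad\text{for all }V\in L .
\]
\end{lemma}
\begin{proof}
Both $k^\mu(Z,Z)$ and $k^\mu(Z,Y)$ are at most $er^2=\theta/q$. Also $|\ip{Z^\nu,V^\nu}|\le a_Y(V)+\varrho|V|$. So \eqref{K2} gives
\[
|DF(Z)V|\le\big(\sqrt\theta+C\varrho+C\sqrt\eps\big)|V|+\sqrt q\,a_Y(V).
\]
By \eqref{K1} with $Z'=Y$, and since $|F(Y)-Y|\le\varrho$,
\[
a_Y(DF(Z)V)\le\theta\,a_Y(V)+C(\eps+\varrho)|V| .
\]
Add $M$ times the second inequality to the first. Since $\sqrt q/M+\theta=(1+\theta)/2$ and $\sqrt\theta\le(1+\theta)/2$, the claim follows for small $\varrho$ and large $N$.
\end{proof}

\begin{lemma}\label{incr}
Assume {\rm(H)}. For a good exploration, let $Z,Z'$ be $\eta$-orbits on the same interval, with $\eta\le N^{-1/3}$ and $|Z(0)|^2,|Z'(0)|^2\le er^2$. Then both stay in $\D_{1/\sqrt q}$, and
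\begin{equation}\label{increq}
|Z(t)-Z'(t)|\le C\big(e^{-ct}|Z(0)-Z'(0)|+\eta\big),
\end{equation}
where $C,c$ do not depend on the length of the interval.
\end{lemma}
\begin{proof}
On $\D_{1/\sqrt q}$ we have $|F|^2\le er^2+C\eps$ by \eqref{K0}. At a first time with $|Z(t)|^2\ge1/q$, we would thus get $|Z(t)|\le(er^2+C\eps)^{1/2}+\eta<1/\sqrt q$. This proves the first claim.

We next show that the orbits approach each other up to a small constant. Let $K^\mu(t,t')$ be any of
\[
\ip{Z^\mu(t),Z^\mu(t')},\qquad \ip{Z^\mu(t),Z'^\mu(t')},\qquad \ip{Z'^\mu(t),Z'^\mu(t')}.
\]
Fix an integer $b\ge1$. For $t\ge b$,
\begin{equation}\label{trunc}
\Big|Z(t)-\int_{(0,b]}F(Z(t-u))\,\kappa(du)\Big|\le\bar\kappa(b)+\eta,
\end{equation}
and likewise for $Z'$. Hence, by \eqref{K0}, for $t,t'\ge b$,
\[
K^\mu(t,t')-s=\iint_{(0,b]^2}\big[f_\mu(K(t-u,t'-u'))-s\big]\,\kappa(du)\kappa(du')+O(\bar\kappa(b))+o(1).
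\]
If all $K^\nu\le1/q$, then $|f_\mu(K)-s|\le\theta\max_\nu|K^\nu-s|$. Let $E_j$ be the supremum of $|K^\mu(t,t')-s|$ over $t,t'\ge jb$, over $\mu$ and over the three choices. Then
\[
E_0\le2,\qquad E_{j+1}\le\theta E_j+C\bar\kappa(b)+o(1).
\]
Given $\zeta>0$, we may thus fix $b$ and $j$, independent of $N$, with $\bar\kappa(b)\le\zeta$ and $E_j\le\zeta$. Put $T_1=(j+1)b$. For $t\le T_1$, the bound \eqref{increq} follows from Lemma~\ref{gronwall}.

Suppose that the interval extends beyond $T_1$, and let $Y=Z(T_1)$. For $t\ge T_1$, both $Z(t)$ and $Z'(t)$ are within $2\sqrt\zeta$ of $Y$. By \eqref{K0} and \eqref{trunc}, each of $\|F^\mu(Y)\|^2$, $\ip{F^\mu(Y),Y^\mu}$ and $\|Y^\mu\|^2$ equals $s+O(\zeta)$. So $|F(Y)-Y|\le C\sqrt\zeta$. We choose $\zeta$ so small that Lemma~\ref{contract} applies along the segment from $Z(t)$ to $Z'(t)$ for all $t\ge T_1$.

Write $d_0=|Z(0)-Z'(0)|$ and $d(t)=|Z(t)-Z'(t)|_Y$. Using Lemma~\ref{gronwall} for the times before $T_1$, we obtain for $t\ge T_1$
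\[
d(t)\le C\bar\kappa(t-T_1)\,d_0+C\eta+\vartheta\int_{(0,t-T_1]}d(t-u)\,\kappa(du).
\]
Choose $c>0$ with $\vartheta':=\vartheta\int e^{cu}\kappa(du)<1$. Then $\bar\kappa(t)\le Ce^{-ct}$. We may assume $\eta>0$. The finite number $S=\sup_{t\ge T_1}d(t)/(e^{-ct}d_0+\eta)$ satisfies $S\le C+\vartheta'S$, and \eqref{increq} follows.
\end{proof}

To apply these lemmas to the solution of \eqref{orbit}, we must know that no single score becomes large. Case (b) of the next lemma is for use in Section 4.2.

\begin{lemma}\label{deloc}
Let $Z$ solve \eqref{orbit}, and suppose one of the following.
\begin{enumerate}[\rm(a)]
\item {\rm(I)} and {\rm(H)} hold, and $\tau=T_N$.
\item $Z_0=0$, and $\tau=\min(T,\inf\{t:|Z(t)|\ge R\})$ for fixed $R\ge1$ and $T\in\mathbb N$.
\end{enumerate}
Then w.o.p.\ $|Z(t)|\le C$ and $\|WZ(t)\|_\infty\le\Lambda/2$ for all $t\le\tau$.
\end{lemma}
\begin{proof}
In discrete time, use the exploration $Z(0),\dots,Z(T_N)$. By Proposition~\ref{lln}(i),
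\begin{equation}\label{rowdisc}
\|WZ(t)\|_\infty\le3(\log N)^{3/4}|Z(t)| ,
\end{equation}
which is at most $\Lambda/2$ when $|Z(t)|\le C$. In case (a), induction on $t$ with \eqref{K0} gives $|Z(t)|^2\le1/q$. In case (b), $|Z(t)|<R$ before time $\tau$, and so $|Z(\tau)|\le C$ by \eqref{K0} and \eqref{orbit}.

Now let time be continuous. For each pair $(\mu,i)$, let $\tilde Z_{\mu i}$ solve \eqref{orbit} with row $i$ of $W^\mu$ replaced by zero. This path is independent of that row. Conditionally on it, $(W^\mu\tilde Z^\mu_{\mu i}(t))_i$ is a centred Gaussian variable of variance at most $|\tilde Z_{\mu i}(t)|^2$. A union bound over a time grid of mesh $N^{-D}$, with $D$ large, and Remark~\ref{crude}(i) show that w.o.p.
\begin{equation}\label{cavity}
\big|(W^\mu\tilde Z^\mu_{\mu i}(t))_i\big|\le(\log N)^{3/4}|\tilde Z_{\mu i}(t)|+1\qquad\text{for all }\mu,\ i,\ t\le T_N .
\end{equation}
For each $(\mu,i)$, concatenate the explorations given by Lemma~\ref{cover} for $Z$ and $\tilde Z_{\mu i}$. W.o.p.\ these $pN$ explorations are all good.

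Let $\tau'$ be the first time at which one of the paths $Z$, $\tilde Z_{\mu i}$ has $\|W\cdot\|_\infty=\Lambda/2$ or, in case (b), has norm $R+1$. Put $\tau'=\tau$ if this does not happen by time $\tau$. At time $0$ these levels are not reached, by \eqref{cavity}. On $[0,\tau']$, removing the row changes the scores of $\tilde Z_{\mu i}$ by at most $\Lambda N^{-1/2}$ in $|\cdot|$. By Remark~\ref{crude}(ii), it changes the value of the gain operator by at most $N^{-1/2+o(1)}$. Together with Lemma~\ref{cover}, this shows that the orthogonal projections of $Z$ and $\tilde Z_{\mu i}$ onto their common input space are $N^{-1/2+o(1)}$-orbits starting at $Z_0$.

Apply Lemma~\ref{incr} in case (a) and Lemma~\ref{gronwall} in case (b). On $[0,\tau']$ all the paths are bounded by a constant, and $|Z-\tilde Z_{\mu i}|\le N^{-1/2+o(1)}$. Proposition~\ref{lln}(i), applied to the difference of the projections, yields
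\[
\|W(Z-\tilde Z_{\mu i})\|_\infty\le N^{1/3}N^{-1/2+o(1)}\le1 .
\]
With \eqref{cavity}, this bounds entry $(\mu,i)$ of $WZ$ by $C(\log N)^{3/4}$. As $(\mu,i)$ is arbitrary, $\|WZ\|_\infty$ and then all $\|W\tilde Z_{\mu i}\|_\infty$ are at most $C(\log N)^{3/4}<\Lambda/2$. In case (b), also $|\tilde Z_{\mu i}|\le R+o(1)$. So none of the levels is reached at time $\tau'$, and $\tau'=\tau$.
\end{proof}

\begin{remark}\label{proj}
Take any exploration that contains the one associated with $Z$, and let $\hat Z$ be the orthogonal projection of $Z$ onto its input space. Put $\eta_N=\exp(-N^{0.03})$. By Lemmas~\ref{cover} and \ref{deloc} and Remark~\ref{crude}(i), w.o.p.\ $\hat Z$ is an $\eta_N$-orbit on $[0,\tau]$ with $\hat Z(0)=Z_0$. Moreover, replacing $Z$ by $\hat Z$ changes $Z$, $WZ$ and $F(Z)$ by at most $\eta_N$ in the sup norm. In discrete time, $\hat Z=Z$.
\end{remark}

\begin{theorem}[Small-gain theorem]\label{thm1}
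Assume {\rm(G)} and {\rm(H)}. W.o.p.\ the game has a logit equilibrium $x_*$, depending only on the payoffs and on $r$, with the following properties.
\begin{enumerate}[\rm(i)]
\item It is linearly stable for \eqref{disc}, for every $\alpha\in(0,1]$, and for \eqref{cont}.
\item Fix either \eqref{disc}, with a given $\alpha$, or \eqref{cont}. For each $Z_0$ satisfying {\rm(I)}, w.o.p.
\[
\|x^\mu(t)-x_*^\mu\|\le Ce^{-ct},\qquad \|x^\mu(t)\|^2\le3\qquad\text{for all }t\ge0\text{ and all }\mu,
\]
where $C,c>0$ do not depend on $N$ or $Z_0$.
\item For every $\lambda\in\R$, $\ip{(x^\mu_*)^\lambda}\to e^{\lambda(\lambda-1)s/2}$ in probability as $N\to\infty$. Thus the empirical law of the numbers $\log x^\mu_{*,i}$ converges to $\mathcal N(-s/2,s)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: an approximate fixed point.} Let $Y_0=0$ and $Y_{k+1}=F(Y_k)$ for $k<T_N$. This is \eqref{orbit} in discrete time with $\alpha=1$. By Lemma~\ref{deloc}, $(Y_k)$ and $(Y_{k+1})$ are $0$-orbits for the exploration $Y_0,\dots,Y_{T_N}$, and $|Y_1|^2=r^2$. By Lemma~\ref{incr}, the point $Y=Y_{T_N-1}$ lies in $\D_{1/\sqrt q}$ and
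\begin{equation}\label{resid}
|F(Y)-Y|\le e^{-cT_N}.
\end{equation}
Note that $e^{-cT_N}$ is smaller than every power of $1/N$. By \eqref{K0}, the vector $K^\mu=\|Y^\mu\|^2$ satisfies $K^\mu=f_\mu(K)+o(1)$. Hence $\|Y^\mu\|^2=s+o(1)$, and in particular $|Y|^2\le er^2$.

\emph{Step 2: contraction in all directions.} Let $A=DF(Y)$, and let $V$ be one of the $pN^q$ coordinate vectors of $\T^p$, normalized by $|V|=1$. Since $A^{j+1}V=D\Phi(WY)\,WA^jV$, the sequence
\[
Y_0,\dots,Y_{T_N},\ V,\ AV,\dots,A^{T_N}V
\]
is an exploration. W.o.p.\ it is good for every such $V$. Lemma~\ref{contract} with $Z=Y$ gives $|A^jV|\le C\vartheta^j$ for $j\le T_N$. Expanding in coordinates, we conclude that
\[
|A^jV|\le N^C\vartheta^j|V|\qquad\text{for all }V\in\T^p,\ j\le T_N .
\]
Fix $\vartheta<\vartheta_1<\vartheta_2<1$ and define $|V|_*=\sum_{j<T_N}\vartheta_1^{-j}|A^jV|$. Then $|V|\le|V|_*\le N^C|V|$, and
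\[
|AV|_*=\vartheta_1\big(|V|_*-|V|+\vartheta_1^{-T_N}|A^{T_N}V|\big)\le\vartheta_1|V|_* ,
\]
because $N^C(\vartheta/\vartheta_1)^{T_N}\le1$.

By Remark~\ref{crude}(i), there is a constant $D$ such that $F$ is a $\vartheta_2$-contraction for $|\cdot|_*$ on the ball $|Z-Y|_*\le2N^{-D}$ of $\T^p$. By \eqref{resid}, it maps this ball into itself. The Banach fixed point theorem gives a fixed point $Z_*$ with $|Z_*-Y|_*\le e^{-cT_N}$. Let $h_*=WZ_*$ and $x_*^\mu=\sm(h_*^\mu)$. This is a logit equilibrium.

The matrices $WD\Phi(h_*)$ and $DF(Z_*)=D\Phi(h_*)W$ have the same nonzero eigenvalues, and these have modulus at most $\vartheta_2$. This proves (i). Furthermore, the ball $\mathcal B=\{Z:|Z-Z_*|_*\le N^{-D}\}$ is forward invariant for the learning dynamics. In $\mathcal B$, the distance $|Z(t)-Z_*|_*$ decreases by the factor $1-\alpha(1-\vartheta_2)$ per round, or at rate $1-\vartheta_2$ in continuous time.

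\emph{Step 3: the orbit enters $\mathcal B$.} Concatenate $Y_0,\dots,Y_{T_N}$ with the exploration associated with $Z$. By \eqref{resid}, the constant path $Y$ is an $e^{-cT_N}$-orbit for the given $\kappa$. By Remark~\ref{proj} and Lemma~\ref{incr},
\[
|\hat Z(t)-Y|\le Ce^{-ct}\qquad\text{for }t\le T_N .
\]
Since $F$ is Lipschitz on $\D_1$, it follows that $|F(Z(t))-F(Z_*)|\le Ce^{-ct}$ on this interval. Also $|Z(T_N)-Z_*|_*\le N^Ce^{-cT_N}$, so that $Z(T_N)\in\mathcal B$. For $t\ge T_N$, Step 2 gives
\[
|F(Z(t))-F(Z_*)|\le N^Ce^{-cT_N}e^{-c(t-T_N)}\le e^{-ct/2}.
\]
For $\nu\ne\mu$, the vector $x^\mu$ is obtained by averaging $F^\nu(Z)/r$ over the other indices, and averaging does not increase the norm. This proves the first bound in (ii). For $t\le T_N$, Proposition~\ref{lln}(ii) gives
\[
\|x^\mu(t)\|^2=\frac{m^\mu(2\hat Z^\mu(t))}{m^\mu(\hat Z^\mu(t))^2}+o(1)\le e^{1/q}+o(1).
\]
For $t\ge T_N$, $x(t)$ is within $o(1)$ of $x(T_N)$. This proves the second bound.

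Finally, $\|W(Z_*-Y)\|_\infty=o(1)$. By \eqref{rowdisc}, Proposition~\ref{lln}(ii) applies to $\lambda Y^\mu$ if $R\ge|\lambda|$. Therefore
\[
\ip{(x_*^\mu)^\lambda}=\frac{m^\mu(\lambda Y^\mu)}{m^\mu(Y^\mu)^\lambda}+o(1)=e^{\lambda(\lambda-1)s/2}+o(1),
\]
which is (iii).
\end{proof}

\begin{remark}\label{diffuse}
By the Cauchy--Schwarz inequality, (ii) implies $\sum_i|\pi_i^\mu(t)-\pi^\mu_{*,i}|\le Ce^{-ct}$. It also implies that the strategies remain diffuse: at no time does a set of $\delta N$ actions receive probability larger than $\sqrt{3\delta}$.
\end{remark}

\subsection{Type two: the gain is greater than one}
We now show that the behaviour described in Remark~\ref{diffuse} ends exactly at $\theta=1$.

\begin{theorem}[Necessity of the small-gain condition]\label{thm2}
Assume {\rm(G)} and $eqr^2>1$, and start \eqref{disc} or \eqref{cont} from the uniform profile. For every $\delta>0$ there is $T$, independent of $N$, such that w.o.p.\ there is a time $t\le T$ at which every player assigns probability at least $1-\delta$ to a set of at most $\delta N$ actions.
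\end{theorem}
\begin{proof}
Fix $R\ge1$ with $2e^{-R^2/32}\le\delta$. Let $\tau$ be as in Lemma~\ref{deloc}(b), with $T$ to be chosen, and let $\hat Z$ be as in Remark~\ref{proj}. By \eqref{K0}, the functions $K^\mu(t,t')=\ip{\hat Z^\mu(t),\hat Z^\mu(t')}$ satisfy
\begin{equation}\label{goursat}
K^\mu(t,t')=\int_{(0,t]}\int_{(0,t']}f_\mu(K(t-u,t'-u'))\,\kappa(du')\kappa(du)+o(1),
\end{equation}
uniformly for $t,t'\le\tau$.

Put $\theta=eqr^2$ and choose an integer $b$ such that $\theta'=(1-\bar\kappa(b))^2\theta>1$. Let $v_j$ be the infimum of $K^\mu(t,t')$ over $\mu$ and $jb\le t,t'\le\tau$. The map $f$ is positive and order-preserving, and $r^2e^{qv}\ge\theta v$ for all $v$. So \eqref{goursat} gives, as long as the time ranges are nonempty,
\[
v_0\ge-o(1),\qquad v_1\ge(1-\bar\kappa(b))^2r^2-o(1),\qquad v_{j+1}\ge\theta'v_j-o(1).
\]
Choose $j$ with $\theta'^{\,j-1}(1-\bar\kappa(b))^2r^2>R^2+1$, and let $T=jb+1$. If $\tau=T$, then $|Z(jb)|^2\ge v_j-o(1)>R^2$, which contradicts the definition of $\tau$. Hence $\tau<T$ and $|Z(\tau)|\ge R$.

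For bounded $K$ we have $|f_\mu(K)-f_\nu(K)|\le C|K^\mu-K^\nu|$. Subtract the equations \eqref{goursat} for $\mu$ and $\nu$, and use the weight $e^{-\lambda(t+t')}$ as in Lemma~\ref{gronwall}. This gives $K^\mu-K^\nu=o(1)$. So for every player, $v=\|\hat Z^\mu(\tau)\|^2$ satisfies $R^2-o(1)\le v\le C$.

Let $U=\hat Z^\mu(\tau)$ and $S=\{i:(W^\mu U)_i\ge3v/4\}$. By Markov's inequality and Proposition~\ref{lln}(ii),
\[
\frac{\#S}{N}\le e^{-9v/16}\,m^\mu(\tfrac34U)=e^{-9v/32}+o(1),
\]
while the probability assigned to the complement of $S$ is at most
\[
e^{3v/16}\,\frac{m^\mu(\tfrac34U)}{m^\mu(U)}+o(1)=e^{-v/32}+o(1).
\]
Both quantities are at most $\delta$ for large $N$.
\end{proof}

The following examples concern the hypotheses (I) and (G). Both use the classical fact that the gap between the two largest of $N$ independent standard Gaussian variables, multiplied by $\sqrt{2\log N}$, converges in law to an exponential variable.

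\begin{example}[Other attractors]\label{ex1}
For every $r>0$, with probability at least $1-1/e-o(1)$, there is a nearly pure logit equilibrium, and a set of initial beliefs from which learning remains nearly pure forever. So the equilibrium of Theorem~\ref{thm1} need not be unique, and some restriction on $Z_0$ is necessary.

Indeed, by \cite{D}, a pure Nash equilibrium exists with probability tending to $1-1/e$. The expected number of pure equilibria is one, and the expected number at which some player's margin in $G^\mu$ is below $N^{-1/4}$ tends to zero. We may also assume $\max|G^\mu_{iJ}|\le\log N$. Fix a pure equilibrium. Let $\mathcal U$ consist of all $Z$ such that each $Z^\mu/(rN^q)$ is a probability distribution giving mass at least $1-1/N$ to the equilibrium actions of the opponents. On $\mathcal U$, each equilibrium action leads in score by at least
\[
rN^{q/2}\big(N^{-1/4}-4N^{-1}\log N\big)\ge\tfrac12rN^{1/4}.
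\]
Hence $F(\mathcal U)\subset\mathcal U$. Being compact and convex, $\mathcal U$ is forward invariant for \eqref{orbit} and contains a fixed point of $F$.
\end{example}

\begin{example}[Positively correlated payoffs]\label{ex2}
Let $p=2$, and write $A=W^1$, $B=W^2$. In place of (G), let the pairs $(A_{ij},B_{ji})$ be independent centred Gaussian vectors with variances $1/N$ and correlation $\Gamma$. For $\Gamma>0$, the diffuse phase of \eqref{disc} is absent, however small $\beta$ is. A tendency towards the boundary of the simplex in large coordination games was reported, on the basis of the generating functional and simulations, by Chan et al.\ \cite{Ch}.
\end{example}

\begin{proposition}\label{corr}
In Example~\ref{ex2}, let $\Gamma\in(0,1]$, $\alpha\in(0,1]$ and $\beta>0$, and start \eqref{disc} from the uniform profile. With probability tending to one, at time $3$ each player assigns probability at least $1-1/N$ to her best reply to uniform play.
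\end{proposition}
\begin{proof}
By symmetry it suffices to consider player 1. Write $x,y$ for the two strategies, $a=A\one$ and $w=(1-\alpha)\one+x(1)$. Then $x(1)=\sm(\beta a)$, $y(1)=\sm(\beta B\one)$, $y(2)=\sm(\beta Bw)$, and
\[
h^1(3)=\beta\big[(1-\alpha)^2a+(1-\alpha)Ay(1)+Ay(2)\big].
\]
Let $\tilde a$ be an independent copy of $a$, and put
\[
\tilde A=A+N^{-1}(\tilde a-a)\one^T,\qquad \tilde B=B+\Gamma N^{-1}\one(\tilde a-a)^T .
\]
The pair $(\tilde A,\tilde B)$ has the law of $(A,B)$ and is independent of $a$. Replacing $B$ by $\tilde B$ adds constants to the scores of player 2, so it does not change $y(1)$ or $y(2)$. Also $Ay(t)=\tilde Ay(t)+a-\tilde a$.

Condition on $a$, and let $g=\tilde Bw$. Its entries are independent with law $\mathcal N(0,\|w\|^2)$, and
\[
\tilde A_{ij}=\frac{\Gamma w_ig_j}{N\|w\|^2}+\zeta_{ij}.
\]
Here, for each $i$, the $\zeta_{ij}$ are independent centred Gaussian variables of variance at most $1/N$, independent of $g$. Thus $(\tilde Ay(2))_i$ is the sum of $\Gamma w_i\ip{g,y(2)}/\|w\|^2$ and a conditionally centred Gaussian variable of variance at most $\|y(2)\|^2$. By the law of large numbers, $\ip{g,y(2)}/\|w\|^2\to\beta$, and $\|y(2)\|$ converges to a constant. The same argument with $\one$ in place of $w$ applies to $y(1)$. Hence, with probability tending to one and uniformly in $i$,
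\[
h^1_i(3)=c_N\,x_i(1)+O(\sqrt{\log N}),
\]
where $c_N$ does not depend on $i$ and $c_N\to\Gamma\beta^2$ in probability.

With probability tending to one, the largest entry of $a$ exceeds $\sqrt{\log N}$ and leads the next by at least $1/\log N$. The corresponding entry of $x(1)$ then leads all others by at least $c\,e^{\beta\sqrt{\log N}}/\log N$. This is much larger than $\log N$, and the claim follows.
\end{proof}

\section{Discussion}
For games with independent Gaussian payoffs, Theorems~\ref{thm1} and \ref{thm2} confirm the threshold $\alpha/\beta=\sqrt{e(p-1)}$ that follows from \cite{GF,SFG}. On one side, learning converges for all times at fixed large $N$, at a rate independent of $N$. On the other, it leaves the diffuse strategies in bounded time. The predicted picture has to be amended in two respects. The stable fixed point need not be the only attractor, and for two players with positively correlated payoffs the discrete-time rule has no diffuse phase as $N\to\infty$.

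As in \cite{JL}, the decisive step is the choice of the input space. On the whole space the gain operator may have several fixed points. On past-measurable inputs it is governed by the single map $v\mapsto r^2e^{qv}$, and Step 2 of the proof of Theorem~\ref{thm1} converts this restricted estimate into a true contraction near the equilibrium.

Several questions are not settled here. We do not treat the critical value $\theta=1$ or non-Gaussian payoffs. Theorem~\ref{thm2} does not describe the motion after the strategies have concentrated, and in particular does not prove that it is chaotic. For negatively correlated payoffs, the score of an action acquires a memory term, so that Lemma~\ref{kernel} is no longer available, and the stability boundary predicted in \cite{GF,SFG} for $\Gamma<0$ remains a conjecture. Finally, Proposition~\ref{corr} takes $N\to\infty$ at fixed $\alpha$, and leaves open what happens when $\alpha\to0$ first.

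\end{document}
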